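\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\kalg}{\mathfrak k}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\I}{\mathrm I}
\newcommand{\KKS}{\omega_{\mathrm{KKS}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the classification of compact homogeneous locally conformally
symplectic manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

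\begin{abstract}
A nondegenerate $2$-form $\omega$ is locally conformally symplectic (LCS)
if $d\omega=\eta\wedge\omega$ for a closed $1$-form $\eta$, the Lee form.
Boucetta has recently determined all pairs $(G,K)$ for which $G/K$ is
compact and has an invariant LCS structure with $\eta\ne0$. They fall into
three families, and $G/K$ is always the product of a homogeneous contact
manifold and a circle.

We give a short proof of the full classification. An eigenvalue argument
shows that every element of $\operatorname{Lie}(G)$ annihilated by $\eta$
has a unique twisted Hamiltonian. The $L^2$ product of these Hamiltonians is
an invariant inner product on an ideal of codimension one, and the structure
of $G$ follows. The three families are handled together, without any study
of the radical or the nilradical.
\end{abstract}

\section{Introduction}\label{section1}

A manifold $M$ is \emph{locally conformally symplectic} (LCS) when it is
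equipped with a nondegenerate $2$-form $\omega$ and a closed $1$-form $\eta$,
its \emph{Lee form}, related by
\[
d\omega=\eta\wedge\omega .
\]
The notion is due to Lee \cite{Lee}. Its Hamiltonian formalism and its
infinitesimal automorphisms were studied by Vaisman \cite{Vaisman}.

Suppose that $M=G/K$ and that $G$ preserves both forms. Pulling them back to
$G$ and evaluating at the identity gives $\theta\in\g^*$ and
$\Omega\in\Lambda^2\g^*$. This \emph{infinitesimal pair} determines
$(\eta,\omega)$, and with $\kalg=\operatorname{Lie}(K)$ it satisfies
\begin{equation}\label{eq:pair}
\theta([\g,\g])=0,\qquad \kalg=\ker\Omega\subset\ker\theta .
\end{equation}
The action is \emph{almost effective} if its kernel is discrete, that is, if
no nonzero ideal of $\g$ lies in $\kalg$.

Vaisman \cite{Vaisman} described homogeneous LCS manifolds, under regularity
assumptions, as torus bundles over symplectic manifolds. Alekseevsky,
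Cort\'es, Hasegawa and Kamishima \cite{ACHK} described them in terms of
coadjoint orbits under a cohomological condition, which holds when $G$ is
reductive. For compact homogeneous locally conformally K\"ahler manifolds,
where the group may be taken compact, see \cite{HK}. The classification for
compact $M$ and arbitrary connected $G$ is due to Boucetta \cite{Boucetta}.
Our purpose is to give a simpler proof of his theorem.

The proof in \cite{Boucetta}, the only earlier one known to us, adapts the
method of Zwart and Boothby \cite{ZB}. It shows in turn that the nilradical
is abelian, that the Levi decomposition is direct, and that the Levi factor
is compact, the last step relying on the second Whitehead lemma and on
Rawnsley's theorem on bounded coadjoint orbits. It then determines the
radical. The analyses of the nilradical and of the radical each split into
two cases, according to whether $\theta$ vanishes on the nilradical.

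We replace all of these steps by one observation. If $\theta(T)=1$ and
$\theta(X)=0$, then the function $\omega(X,T)$ on $M$ is a twisted
Hamiltonian for the vector field $X+[T,X]$. Compactness and transitivity make
$\I+\ad_T$ invertible (Lemma~\ref{lem:invertible}). Hence every element of
$\ker\theta$ is Hamiltonian, and integration over $M$ gives $\ker\theta$ an
invariant inner product. The Hamiltonians also supply the normal form of
$\Omega$. For the converse, a single explicit action constructs all the
models and exhibits them as products.

Several ingredients are borrowed. Uniqueness of twisted Hamiltonians is due
to Vaisman \cite[Proposition~2.1]{Vaisman}, and their equivariance to Haller
and Rybicki \cite{HR}; see also \cite[Sections~2 and~3]{CSY}. The use of the
$L^2$ product to show that a finite-dimensional algebra of Hamiltonians is
compact is classical in symplectic geometry; see \cite{Avez} and the proof of
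\cite[Proposition~1]{Gotay}. In a similar spirit, Huckleberry
\cite{Huckleberry} and Guan \cite{Guan} gave short treatments of compact
homogeneous pseudo-K\"ahler and symplectic manifolds. Growth along
one-parameter subgroups is already played against compactness in
\cite{ZB,Boucetta}. Finally, Section~\ref{section4} is a condensed form of
the argument in \cite[Section~4]{Boucetta}. Everything we need from these
sources is proved below.

We turn to the statements, keeping the notation of \cite{Boucetta}. The
following data are called \emph{admissible}.
\begin{enumerate}
\item A nontrivial compact, connected, simply connected semisimple Lie group
$S$, and a covector $\beta\in\s^*$ that vanishes on no simple ideal. Writing
$H$ for the coadjoint stabilizer of $\beta$, we require $\beta|_\h$ to be the
differential of a surjective homomorphism
\[
\phi_\beta:H\longrightarrow\T_\ell=\R/\ell\Z
\]
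with connected kernel, for some $\ell>0$.
\item An integer $d\ge1$ and real numbers $a>0$ and $\alpha$. We let $F_d$ be
the subgroup of order $d$ of $\T_\ell$ and put $H_d=\phi_\beta^{-1}(F_d)$.
\item A finite-dimensional real vector space $V$, possibly zero, with
$D\in\operatorname{End}(V)$ and $c\in V^*$ such that
\[
\operatorname{span}\{c\circ D^j:j\ge0\}=V^*,\qquad e^{aD}=\I .
\]
\end{enumerate}
To such data we attach
\begin{gather}
G=S\times(\R\ltimes_DV),\qquad
(s,t,v)(s',t',v')=(ss',\,t+t',\,v+e^{tD}v'),\label{eq:G}\\
K=\bigl\{(h,na,v):h\in H,\ n\in\Z,\ v\in V,\
\phi_\beta(h)+[c(v)-n\alpha]_\ell\in F_d\bigr\}.\label{eq:K}
\end{gather}
Thus $\g=\s\oplus\R T\oplus V$ with $[T,v]=Dv$, and $K$ depends on $\alpha$
only modulo $\ell/d$. Extend $\beta$, $c$ and
$d_\s\beta=-\beta([\cdot,\cdot])$ by zero on the other summands of $\g$, and
define $(\theta,\Omega)$ by
\begin{equation}\label{eq:forms}
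\ker\theta=\s\oplus V,\qquad\theta(T)=1,\qquad
\Omega=d_\s\beta+(\beta+c)\wedge\theta .
\end{equation}
These formulas comprise exactly the three families of \cite{Boucetta}.
\begin{itemize}
\item Model (A1) is the case $V=0$, where $G=S\times\R$.
\item Model (A2) is the case $V\ne0$, $D=0$. Then $c$ spans $V^*$, so it
identifies $V$ with $\R$, and $G=S\times\R^2$.
\item Model (B) is the case $D\ne0$. Then $c\ne0$, and $a$ is a multiple of
the least period of $t\mapsto e^{tD}$.
\end{itemize}
The first theorem below combines Theorems~1.1--1.3 of \cite{Boucetta}. The
other two are Theorems~1.4 and~1.5 of that paper.

\begin{theorem}[The models]\label{thm:models}
For all admissible data, $K$ is a closed subgroup of $G$, the action of $G$
on $G/K$ is almost effective, and \eqref{eq:forms} is the infinitesimal pair
of an invariant LCS structure on $G/K$. The left-invariant form $\beta^L$ on
$S$ descends to a contact form $\alpha_\beta$ on $S/H_d$, and $G/K$ is
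LCS-isomorphic to the compact manifold
\begin{equation}\label{eq:product}
\bigl((S/H_d)\times S^1,\ a\,du,\ d\alpha_\beta+a\,\alpha_\beta\wedge du\bigr),
\qquad u\in S^1=\R/\Z .
\end{equation}
\end{theorem}

\begin{theorem}[Classification]\label{thm:main}
Let a connected, simply connected Lie group $G$ act almost effectively on a
compact homogeneous space $M=G/K$ with $\dim M\ge4$, preserving an LCS
structure $(\eta,\omega)$ with $\eta\ne0$. Then there are admissible data and
an isomorphism of $G$ onto the group \eqref{eq:G} which carries $K$ to
\eqref{eq:K} and the infinitesimal pair to \eqref{eq:forms}. In other words,
as a homogeneous LCS space, $G/K$ is one of the Models \textup{(A1)},
\textup{(A2)}, \textup{(B)}.
\end{theorem}

\begin{theorem}[Product structure and the coadjoint orbit]\label{thm:reduction}
Let $(M,\eta,\omega)$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item $M$ is LCS-isomorphic to \eqref{eq:product}. The group $S\times S^1$
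acts on it transitively and almost effectively, preserving $\eta$ and
$\alpha_\beta$, and $\omega=d\alpha_\beta-\eta\wedge\alpha_\beta$.
\item The map $p:S/H_d\to S/H$ is a principal circle bundle over the
coadjoint orbit of $\beta$, and the Kirillov--Kostant--Souriau form satisfies
$p^*\KKS=-d\alpha_\beta$.
\item The periods of $\KKS$ form the group $\ell\Z$. The class $[\KKS]/\ell$
has a unique lift to $H^2(S/H;\Z)$, and this lift is primitive.
\end{enumerate}
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{section2} fixes conventions and proves two elementary lemmas.
Section~\ref{section3} constructs the Hamiltonians and deduces the structure
of $\g$ and $\Omega$. The isotropy group is found in Section~\ref{section4}.
Section~\ref{section5} completes the proofs and shows that compactness in
Theorem~\ref{thm:main} can be weakened to finiteness of the volume.

\section{Conventions and preliminary lemmas}\label{section2}

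Beyond the basic correspondence between Lie groups and Lie algebras, we use
three textbook facts of Lie theory \cite[Chapters~I and~IV]{Knapp}.
\begin{itemize}
\item[(F1)] A real Lie algebra with an invariant positive definite inner
product is the direct sum of its center and its derived algebra. The latter
is semisimple, and its simply connected group is compact.
\item[(F2)] Every derivation of a semisimple Lie algebra is inner.
\item[(F3)] In a compact connected Lie group, centralizers of tori are
connected.
\end{itemize}

Let $S$ be compact and connected, and let $H$ be the stabilizer of a nonzero
$\beta\in\s^*$. Represent $\beta$ by a vector using an invariant inner
product, and let $b$ be the multiple of this vector with $\beta(b)=1$. Then
$H$ is the centralizer of the torus $\overline{\exp(\R b)}$. So $H$ is
compact and connected, and
\begin{equation}\label{eq:b}
\h=\ker d_\s\beta,\qquad \beta(b)=1,\qquad
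\exp(\R b)\text{ is a central subgroup of }H .
\end{equation}

From here to the end of Section~\ref{section4}, the hypotheses of
Theorem~\ref{thm:main} are in force. Put $o=eK$ and $\g_0=\ker\theta$. Since
$\eta\ne0$, we can fix $T\in\g$ with $\theta(T)=1$. By \eqref{eq:pair},
$\g_0$ is an ideal containing $[\g,\g]$.

We identify $X\in\g$ with the vector field
$x\mapsto\frac{d}{dr}\big|_{r=0}\exp(-rX)\,x$ on $M$. This identification
preserves brackets, satisfies $g_*X=\Ad_gX$, and is injective because the
action is almost effective. For $X,Y\in\g$, the expression $\omega(X,Y)$ is
thus a \emph{function} on $M$, whose value at $o$ is $\Omega(X,Y)$. The
function $\eta(X)$ has differential $\mathcal L_X\eta=0$, so it is the
constant $-\theta(X)$. From $\mathcal L_T\omega=0$ we get
\begin{equation}\label{eq:derivative}
T\cdot\omega(X,Y)=\omega([T,X],Y)+\omega(X,[T,Y]).
\end{equation}
The elements of $\g$ span every tangent space and $\omega$ is nondegenerate,
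so for $X\in\g$,
\begin{equation}\label{eq:nondeg}
\omega(X,Y)\equiv0\ \text{ for all }Y\in\g\quad\Longrightarrow\quad X=0 .
\end{equation}

\begin{lemma}\label{lem:bounded}
If a nonzero function $f\in C^\infty(M,\C)$ satisfies $T\cdot f=\nu f$ with
$\nu\in\C$, then $\operatorname{Re}\nu=0$.
\end{lemma}

\begin{proof}
The flow $\varphi_r$ of $T$ satisfies $f\circ\varphi_r=e^{\nu r}f$ for all
$r\in\R$, and $f$ is bounded.
\end{proof}

Write $d_\eta\sigma=d\sigma-\eta\wedge\sigma$, so that $d_\eta\omega=0$. A
function $f$ is a (twisted) \emph{Hamiltonian} for $X$ if
$\iota_X\omega=d_\eta f$.

\begin{lemma}\label{lem:identity}
For every $X\in\g_0$,
\begin{equation}\label{eq:identity}
d_\eta\bigl(\omega(X,T)\bigr)=\iota_{X+[T,X]}\,\omega .
\end{equation}
\end{lemma}

\begin{proof}
For $Y\in\g$, Cartan's formula and $\eta(Y)=-\theta(Y)$ give
\[
d_\eta\iota_Y+\iota_Yd_\eta=\mathcal L_Y+\theta(Y).
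\]
Taking $Y=X$ and applying this to $\omega$ gives $d_\eta\iota_X\omega=0$.
Taking $Y=T$ and applying it to $\iota_X\omega$ then gives
$d_\eta\iota_T\iota_X\omega=\mathcal L_T\iota_X\omega+\iota_X\omega
=\iota_{[T,X]}\omega+\iota_X\omega$.
\end{proof}

\section{Hamiltonians and the infinitesimal structure}\label{section3}

The next lemma is the main step. Its proof uses
\eqref{eq:derivative}--\eqref{eq:identity} for the complexification $\g^\C$,
to which they extend by linearity.

\begin{lemma}\label{lem:invertible}
The endomorphism $\I+\ad_T$ of $\g$ is invertible.
\end{lemma}

\begin{proof}
We first show that every eigenvalue $\nu$ of $\ad_T$ has
$\operatorname{Re}\nu\le0$. We may assume $\nu\ne0,-1$. An eigenvector
$Z=\nu^{-1}[T,Z]$ lies in $\g_0^\C$. The function $f=\omega(Z,T)$ is nonzero,
because $d_\eta f=(1+\nu)\,\iota_Z\omega\ne0$ by \eqref{eq:identity}. It
satisfies $T\cdot f=\nu f$ by \eqref{eq:derivative}. Hence
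$\operatorname{Re}\nu=0$ by Lemma~\ref{lem:bounded}.

Now suppose that $[T,X]=-X$, and consider the finite-dimensional space of
functions $W=\{\omega(X,Y):Y\in\g^\C\}$. By \eqref{eq:derivative},
\[
T\cdot\omega(X,Y)=\omega\bigl(X,(\ad_T-\I)Y\bigr).
\]
So $T$ preserves $W$ and acts on it as a quotient of the operator $\ad_T-\I$,
whose eigenvalues have real part at most $-1$. By Lemma~\ref{lem:bounded},
$T$ has no eigenvector in $W$. Therefore $W=0$, and $X=0$ by
\eqref{eq:nondeg}.
\end{proof}

\begin{theorem}[Hamiltonians and the invariant inner product]\label{thm:ham}
Every $X\in\g_0$ has a unique Hamiltonian $f_X$. The map $X\mapsto f_X$ is
linear and injective, and
\begin{equation}\label{eq:equivariance}
f_{\Ad_gX}=f_X\circ g^{-1},\qquad f_{[Y,X]}=Y\cdot f_X
\qquad(g\in G,\ Y\in\g).
\end{equation}
Moreover, $\g_0$ has an $\Ad(G)$-invariant positive definite inner product.
\end{theorem}

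\begin{proof}
By Lemma~\ref{lem:invertible}, $\I+\ad_T$ restricts to a bijection of $\g_0$.
By Lemma~\ref{lem:identity},
\[
f_X=\omega\bigl((\I+\ad_T)^{-1}X,\ T\bigr)
\]
is a Hamiltonian for $X$. It is linear in $X$, and $f_X=0$ forces
$\iota_X\omega=0$, hence $X=0$. If $d_\eta f=0$, then $T\cdot f=\eta(T)f=-f$,
so $f=0$ by Lemma~\ref{lem:bounded}. This proves uniqueness; in particular,
$f_X$ does not depend on $T$.

As $g$ preserves $\eta$ and $\omega$, the function $f_X\circ g^{-1}$ is a
Hamiltonian for $g_*X=\Ad_gX$. This is the first identity in
\eqref{eq:equivariance}, and the second is its derivative along $g=\exp(rY)$.
Finally, let $\dim M=2m$. The volume form $\omega^m$ is $G$-invariant, so
\begin{equation}\label{eq:L2}
\langle X,Y\rangle=\int_Mf_Xf_Y\,|\omega^m|
\end{equation}
is an inner product of the required kind.
\end{proof}

Define $\mu\in\g_0^*$ by $\mu(X)=f_X(o)$. Evaluate $\iota_X\omega=d_\eta f_X$
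on $Y\in\g$ at the point $o$. By \eqref{eq:equivariance}, the result is
\begin{equation}\label{eq:Omega}
\Omega(X,Y)=-\mu([X,Y])+\mu(X)\,\theta(Y)\qquad(X\in\g_0,\ Y\in\g).
\end{equation}

\begin{theorem}[Normal form]\label{thm:normal}
For a suitable choice of $T$, we have a direct sum of ideals
\[
\g=\s\oplus(\R T\ltimes_DV),
\]
with $\s\ne0$ compact semisimple and $V$ abelian. The pair $(\theta,\Omega)$
has the form \eqref{eq:forms} with $\beta=\mu|_\s$ and
$c=\mu|_V\circ(\I+D)$. With $\h=\ker d_\s\beta\subset\s$,
\begin{equation}\label{eq:k}
\kalg=\{X+v:X\in\h,\ v\in V,\ \beta(X)+c(v)=0\}.
\end{equation}
The covector $\beta$ vanishes on no simple ideal of $\s$, and the covectors
$c\circ D^j$ span $V^*$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ham} and (F1), $\g_0=\s\oplus V$, where
$\s=[\g_0,\g_0]$ is compact semisimple and $V$ is the center of $\g_0$. The
derivation $\ad_T$ preserves both summands. By (F2), after subtracting an
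element of $\s$ from $T$ we have $[T,\s]=0$. With $D=\ad_T|_V$, this is the
stated decomposition.

By \eqref{eq:Omega}, $\Omega$ agrees with $d_\s\beta$ on $\g_0\times\g_0$,
and $\Omega(X,T)=\mu(X+[T,X])=(\beta+c)(X)$ for $X\in\g_0$. This proves
\eqref{eq:forms}. Since $\Omega$ has rank $\dim M\ge4$, we have $\s\ne0$. For
$X\in\s$ and $v\in V$,
\[
\iota_{X+v}\Omega=\iota_Xd_\s\beta+\bigl(\beta(X)+c(v)\bigr)\theta ,
\]
and \eqref{eq:k} follows from \eqref{eq:pair}.

By \eqref{eq:k}, an ideal of $\s$ on which $\beta$ vanishes is an ideal of
$\g$ contained in $\kalg$. So is $\bigcap_{j\ge0}\ker(c\circ D^j)$. Both are
zero because the action is almost effective.
\end{proof}

\section{Global integration: the isotropy subgroup}\label{section4}

Since $G$ is simply connected, Theorem~\ref{thm:normal} identifies it with
the group \eqref{eq:G}, where $S$ is the simply connected group of $\s$. By
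(F1), $S$ is compact. Let $H$ and $b$ be as in \eqref{eq:b}, and put
\[
P=\{t\in\R:e^{tD}=\I\},\qquad L=H\times P\times V .
\]
Then $L$ is a closed subgroup of $G$, and its group law is that of the direct
product.

\begin{lemma}\label{lem:character}
We have $K\subset L$. Moreover, $\beta|_\h$ is the differential of a
surjective homomorphism $\phi_\beta:H\to\T_\ell$ with connected kernel, for
some $\ell>0$.
\end{lemma}

\begin{proof}
Let $k=(s,t,v)\in K$. Since $k$ fixes $o$, \eqref{eq:equivariance} gives
$\mu\circ\Ad_k=\mu$. On $\g_0=\s\oplus V$ we have $\Ad_k=\Ad_s\oplus e^{tD}$.
Hence $s\in H$, and $e^{tD}$ fixes the covector $\mu|_V$. It then fixes all
the covectors $c\circ D^j=\mu|_V\circ(\I+D)D^j$, which span $V^*$. So
$t\in P$.

It follows that the identity component $H_1$ of $K\cap S$ is a closed
subgroup of $H$. By \eqref{eq:k}, its Lie algebra is $\h\cap\ker\beta$, an
$\Ad(H)$-invariant hyperplane of $\h$. So $H_1$ is normal in the compact
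connected group $H$, and $H/H_1$ is a circle. Identify the Lie algebra of
this circle with $\R$ by means of $\beta$. Its exponential map then
identifies it with some $\T_\ell$, and $\phi_\beta$ is the quotient map.
\end{proof}

\begin{lemma}\label{lem:isotropy}
The group $K$ is given by \eqref{eq:K} for some $d\ge1$, $\alpha\in\R$ and
$a>0$ with $e^{aD}=\I$.
\end{lemma}

\begin{proof}
The homomorphism
\[
q:L\longrightarrow\T_\ell\times P,\qquad
q(h,t,v)=\bigl(\phi_\beta(h)+[c(v)]_\ell,\ t\bigr),
\]
is onto. Its kernel $\{(h\exp(-c(v)b),0,v):h\in H_1,\ v\in V\}$ is connected
and has Lie algebra \eqref{eq:k}, so it is the identity component $K^0$ of
$K$. Thus $q$ identifies $L/K^0$ with $\T_\ell\times P$, and $K/K^0$ with a
discrete subgroup $\Delta$ of the cylinder $\T_\ell\times\R$. Also
$K=q^{-1}(\Delta)$.

The group $\Delta$ meets each compact set $\T_\ell\times[-R,R]$ in a finite
set. Hence $\Delta\cap(\T_\ell\times\{0\})=F_d\times\{0\}$ for some $d$, and
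the projection of $\Delta$ to $\R$ is $a\Z$ for some $a\in P$, $a\ge0$. If
$a=0$, the function $f(s,t,v)=e^t$ descends to $G/K$ and satisfies
$T\cdot f=-f$, contrary to Lemma~\ref{lem:bounded}. So $a>0$. Choose $\alpha$
with $([\alpha]_\ell,a)\in\Delta$. This element and $F_d\times\{0\}$ generate
$\Delta$, so $q^{-1}(\Delta)$ is the set \eqref{eq:K}.
\end{proof}

\section{Proofs of the main theorems}\label{section5}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Fix admissible data and take $b$ as in \eqref{eq:b}. The covector $\beta$ is
$\Ad(H_d)$-invariant and vanishes on
$\operatorname{Lie}(H_d)=\h\cap\ker\beta$, so $\beta^L$ descends to an
$S$-invariant form $\alpha_\beta$ on $S/H_d$. At the base point, the kernel
of $d\alpha_\beta$ is the line spanned by the class of $b$, and $\beta(b)=1$.
So $\alpha_\beta$ is a contact form. With $r=au$, the manifold
\eqref{eq:product} becomes
\[
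N=(S/H_d)\times(\R/a\Z),\qquad \eta=dr,\qquad
\omega=d\alpha_\beta+\alpha_\beta\wedge dr .
\]
The contact condition makes $\omega$ nondegenerate, and
$d\omega=\eta\wedge\omega$.

Let $G$ act on $N$ by
\begin{equation}\label{eq:action}
\begin{gathered}
(s,t,v)\cdot(xH_d,[r])=\bigl(sx\exp(\psi_{t,v}(r)\,b)H_d,\ [r+t]\bigr),\\
\psi_{t,v}(r)=c\bigl(e^{-(r+t)D}v\bigr)-\alpha t/a .
\end{gathered}
\end{equation}
The formula is well defined because $\exp(\R b)$ centralizes $H_d$ and
$e^{aD}=\I$. It defines an action because
\[
\psi_{t+t',\,v+e^{tD}v'}(r)=\psi_{t',v'}(r)+\psi_{t,v}(r+t').
\]
The subgroup $S\times\R$ is already transitive. The element $(s,t,v)$ fixes
$o=(eH_d,[0])$ exactly when $t=na$ with $n\in\Z$ and
$s\exp((c(v)-n\alpha)b)\in H_d$. As $\phi_\beta(\exp(yb))=[y]_\ell$ for
$y\in\R$, the stabilizer of $o$ is \eqref{eq:K}. So $K$ is a closed subgroup
and $G/K\simeq N$.

For smooth maps $x$ and $\psi$ from any manifold to $S$ and $\R$,
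\eqref{eq:b} gives
\begin{equation}\label{eq:gauge}
\bigl(x\exp(\psi b)\bigr)^*\beta^L=x^*\beta^L+d\psi .
\end{equation}
Hence each element of $G$ fixes $dr$ and changes $\alpha_\beta$ by a closed
form $\psi_{t,v}'(r)\,dr$. It therefore preserves $\eta$ and $\omega$. Again
by \eqref{eq:gauge}, the orbit map $g\mapsto g\cdot o$ pulls $\eta$ and
$\omega$ back to
\[
dt\qquad\text{and}\qquad d\beta^L+(\beta^L+d\Psi)\wedge dt,
\qquad\text{where }\Psi(s,t,v)=\psi_{t,v}(0).
\]
At the identity, $dt=\theta$ and $d\Psi=c-(\alpha/a)\theta$. So the
infinitesimal pair is \eqref{eq:forms}.

Finally, the Lie algebra of \eqref{eq:K} is \eqref{eq:k}. Let
$\mathfrak a\subset\kalg$ be an ideal of $\g$. Then $[\s,\mathfrak a]$ is an
ideal of $\s$ contained in $\s\cap\kalg\subset\ker\beta$, so it is zero.
Hence $\mathfrak a$ is a $D$-invariant subspace of $V\cap\kalg=\ker c$. It is
annihilated by every $c\circ D^j$, so $\mathfrak a=0$, and the action is
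almost effective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:normal} gives \eqref{eq:G} and \eqref{eq:forms}, the
nonvanishing of $\beta$ on simple ideals, and the spanning condition on $c$.
Lemma~\ref{lem:character} provides $\phi_\beta$. Lemma~\ref{lem:isotropy}
gives \eqref{eq:K} and $e^{aD}=\I$. So the data are admissible and $G/K$ is
the corresponding model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
(1) The isomorphism comes from Theorems~\ref{thm:main} and~\ref{thm:models}.
For $V=0$ and $\alpha=0$, the action \eqref{eq:action} factors through the
natural action of $S\times S^1$. The latter is therefore transitive and
almost effective, and it preserves $\alpha_\beta$ and $\eta=dr$. The formula
for $\omega$ restates \eqref{eq:product}.

(2) The structure group of $p$ is the circle $H/H_d\simeq\T_\ell/F_d$. By
definition, $\KKS$ pulls back to the left-invariant form on $S$ with value
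$\beta([\cdot,\cdot])$ at the identity. This form is $-d\beta^L$, so
$p^*\KKS=-d\alpha_\beta$.

(3) Apply (2) with $d=1$. Then $\alpha_\beta$ is a connection form on the
principal $\T_\ell$-bundle $S/H_1\to S/H$, with curvature $-\KKS$. So
$[\KKS]/\ell$ is, up to sign, the real image of the Euler class $e$. As $H_1$
and $H$ are connected, $S/H_1$ and $S/H$ are simply connected. The boundary
map
\[
H_2(S/H;\Z)\simeq\pi_2(S/H)\longrightarrow\pi_1(\T_\ell)\simeq\Z ,
\]
which is evaluation of $\pm e$, is therefore onto. Hence $e$ is primitive and
the period group is $\ell\Z$. The lift is unique because
$H^2(S/H;\Z)=\operatorname{Hom}(H_2(S/H;\Z),\Z)$.
\end{proof}

\begin{remark}[Finite volume]
Theorem~\ref{thm:main} remains true if compactness is replaced by
$\int_M|\omega^m|<\infty$; in particular, such an $M$ is compact. Indeed,
compactness of $M$ was used only in Lemma~\ref{lem:bounded} and for the
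convergence of \eqref{eq:L2}.

Suppose that $\operatorname{Re}\nu\ne0$ in Lemma~\ref{lem:bounded}. The flow
of $T$ preserves volume and carries the disjoint sets
$\{2^j<|f|\le2^{j+1}\}$, $j\in\Z$, onto one another. They all have volume
zero, so $f=0$.

In place of \eqref{eq:L2}, consider
$\rho(X)=\int_M\min(1,|f_X|)\,|\omega^m|$ on $\g_0$. This function is
continuous, $\Ad(G)$-invariant, positive away from $0$, and nondecreasing
along rays. Let $\varepsilon>0$ be its minimum on the unit sphere of some
norm. Then $\{\rho<\varepsilon\}$ is a bounded invariant neighborhood of $0$.
So $\Ad(G)|_{\g_0}$ has compact closure in $\mathrm{GL}(\g_0)$ and preserves
an inner product.
\end{remark}

\end{document}
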